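\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\osc}{osc}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Operations on the pseudo-arc are essentially unary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We show that a continuous map from the product of a chainable
  continuum and an arbitrary continuum to a one-dimensional compactum
  depends, up to path components, on a single variable. In particular,
  every continuous operation on the pseudo-arc is essentially unary.
  This answers a question of \L ysko on retractions onto the diagonal
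  and a question of Illanes on pseudo-homotopies. It also follows that
  the arc is the only non-degenerate chainable continuum with a
  continuous Taylor operation.
\end{abstract}

\section{Introduction}

A recurring theme of continuum theory is that a continuum with few
arcs has few continuous maps of several variables. The basic test
case is the pseudo-arc $P$, the unique non-degenerate continuum that is
chainable and hereditarily indecomposable~\cite{Bing}. It is
homogeneous, so it has plenty of self-maps, and yet the following
holds.

\begin{theorem}[factorwise rigidity]
  \label{factorwise}
  \cite{BellamyLysko}
  Every homeomorphism of $P\times P$ has the form
  $(x,y)\mapsto(g(x),h(y))$ or the form $(x,y)\mapsto(g(y),h(x))$.
\end{theorem}

Several other results point in the same direction.
\begin{itemize}
\item \cite{BellamyKennedy,ChaconIllanesLeonel}
  Theorem~\ref{factorwise} extends to homeomorphisms of arbitrary
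  powers of $P$, and to embeddings of $P\times P$ into itself.
\item \cite{LewisGroups} The homeomorphism group of $P$ contains no
  non-degenerate continuum.
\item \cite{IllanesVillanueva} The arc is the only non-degenerate
  chainable continuum with a mean, that is, with a continuous binary
  operation satisfying $t(x,y)=t(y,x)$ and $t(x,x)=x$.
\end{itemize}

If one of the two variables is regarded as a parameter, we arrive at
the following notion. Maps $g,h\colon X\to Z$ are
\emph{pseudo-homotopic} if there are a continuum $Y$, points
$y_0,y_1\in Y$ and a continuous map $H\colon X\times Y\to Z$ with
$H(x,y_0)=g(x)$ and $H(x,y_1)=h(x)$ for all $x$.
Sobolewski~\cite{Sobolewski} proved that the arc is the only
non-degenerate chainable continuum whose identity is pseudo-homotopic
to a constant. For the pseudo-arc, Illanes obtained a common
generalization of this fact and of the result on the homeomorphism
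group.

\begin{theorem}
  \label{illanes-thm}
  \cite{Illanes}
  If $g,h\colon P\to P$ are pseudo-homotopic and $g$ is injective, then
  $g=h$.
\end{theorem}

Each of these theorems assumes something special about the map, such
as injectivity or symmetry. Two questions ask what happens without such
assumptions. The first one is attributed to \L ysko, see the problems
collected by Lewis~\cite{LewisSurvey,LewisProblems}. The second one was
raised by Illanes~\cite{Illanes}.

\begin{question}
  \label{lysko-question}
  Let $r$ be a continuous retraction of $P\times P$ onto its diagonal.
  Must $r$ be one of the maps $(x,y)\mapsto(x,x)$ and
  $(x,y)\mapsto(y,y)$?
\end{question}

\begin{question}
  \label{illanes-question}
  Let $Y$ be a continuum and let $H\colon P\times Y\to P$ be
  continuous. Must the maps $H(\cdot,y)$, $y\in Y$, be all constant or
  all equal?
\end{question}

As far as we know, both questions have remained open, and the theorems
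above are the closest earlier results. We answer them by a theorem that
assumes nothing about the map except continuity, and applies to many
spaces other than the pseudo-arc. A continuum is \emph{weakly
chainable} if it is a continuous image of a chainable continuum. For
points $z,z'$ of a space $Z$, we write $z\sim z'$ if they are joined by
a path in $Z$.

\begin{theorem}[one-variable theorem]
  \label{main-thm}
  Let $f\colon X\times Y\to Z$ be a continuous map, where
  \begin{itemize}
  \item $X$ is a weakly chainable continuum,
  \item $Y$ is any continuum, and
  \item $Z$ is a compact metric space of dimension at most one.
  \end{itemize}
  Then at least one of the following holds.
  \begin{enumerate}
  \item $f(x,y)\sim f(x',y)$ for all $x,x'\in X$ and $y\in Y$.
  \item $f(x,y)\sim f(x,y')$ for all $x\in X$ and $y,y'\in Y$.
  \end{enumerate}
\end{theorem}

\begin{proof}[Positive answers to Questions~\ref{lysko-question}
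    and~\ref{illanes-question}]
  The pseudo-arc is chainable and one-dimensional. It contains no arc,
  so $\sim$ is the equality on $P$. Thus for $X=Z=P$, the two
  alternatives of Theorem~\ref{main-thm} are exactly the two
  alternatives of Question~\ref{illanes-question}.

  A retraction onto the diagonal has the form $r(x,y)=(t(x,y),t(x,y))$
  with $t(x,x)=x$. If $t$ satisfies (1), then $t(x,y)=t(y,y)=y$. If it
  satisfies (2), then $t(x,y)=t(x,x)=x$.
\end{proof}

Neither of the assumptions on $X$ and $Z$ can be omitted. The addition
on the dyadic solenoid violates the conclusion although the solenoid is
one-dimensional, and so does the identity map of $P\times P$ although
$P$ is chainable.

Like the earlier work, we approximate the product by a square and use
the fact that a continuum joining two opposite sides of a rectangle
meets every continuum joining the other two, compare
\cite{BellamyLysko,Illanes,IllanesVillanueva,Sobolewski}. However, our
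proof of Theorem~\ref{main-thm} makes no use of indecomposability. We
look at the components of level sets that meet two adjacent sides of
the square. They can be very complicated, but we show that the value of
the map on such a component is almost determined by a single real
number. This bounds the oscillation of the values independently of the
approximation, and a path in $Z$ appears in the limit.

\subsection{Outline}

Section~\ref{preliminaries} collects the classical facts that we need.
Section~\ref{main-sec} contains the proof of Theorem~\ref{main-thm}. In
Section~\ref{taylor-sec}, we pass to operations of any arity and extend
the theorem on means from~\cite{IllanesVillanueva} to all Taylor
operations. In Section~\ref{strong-sec}, we treat hereditarily
indecomposable targets of any dimension, and a wider class of domains
that includes the pseudo-circle. Section~\ref{conclusion} describes
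what remains open.

\section{Preliminaries and notation}
\label{preliminaries}

\subsection{Continua, rectangles}

All spaces are metric, with the metric denoted by $d$, and all maps
between them are continuous. We put $I=[0,1]$. A \emph{compactum} is a
compact metric space, and a \emph{continuum} is a non-empty connected
compactum. It is \emph{non-degenerate} if it has more than one point.

A continuum $X$ is \emph{chainable} if for every $\theta>0$, there is a
map $u\colon X\to I$ whose fibers have diameter less than $\theta$. A
non-degenerate chainable continuum has dimension one, and it has two
points that do not lie in a common proper
subcontinuum~\cite[Chapter~XII]{Nadler}. A continuum is
\emph{hereditarily indecomposable} if any two of its subcontinua are
disjoint or nested. Such a continuum contains no arc. In a space
without arcs, every path is constant.

\begin{proposition}[crossing property]
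  \label{crossing}
  Let $J,J'$ be compact intervals, possibly degenerate. If
  $V,V'\subset J\times J'$ are continua such that $V$ projects onto $J$
  and $V'$ projects onto $J'$, then $V\cap V'\neq\emptyset$.
\end{proposition}
\begin{proof}
  If one of the intervals is degenerate, then one of the continua is
  the whole of $J\times J'$. Otherwise, disjoint $V,V'$ would have
  disjoint connected open neighborhoods in the rectangle. These would
  contain a path from the left side to the right side and a path from
  the bottom to the top. It is classical that two such paths meet.
\end{proof}

\subsection{Monotone maps, dendrites}

The next proposition is the monotone-light factorization of Eilenberg
and Whyburn~\cite[Chapter~XIII]{Nadler}. Its last item is the theorem of
Hurewicz that a map of compacta with totally disconnected fibers does
not lower the dimension~\cite[Theorem~VI.7]{HurewiczWallman}.

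\begin{proposition}
  \label{factorization}
  Every map $F\colon K\to G$ between compacta can be written as
  $F=g\circ m$, where $m$ is a map of $K$ onto a compactum $D$ and
  $g\colon D\to G$ is a map, in such a way that
  \begin{enumerate}
  \item the fibers of $m$ are the components of the fibers of $F$,
  \item the preimage under $m$ of any continuum in $D$ is a continuum,
  \item $\dim D\leq\dim G$.
  \end{enumerate}
\end{proposition}

A \emph{dendrite} is a locally connected continuum that contains no
simple closed curve. Any two points $p,q$ of a dendrite are joined by a
unique arc $[p,q]$, where $[p,p]=\{p\}$. This arc lies in every
subcontinuum that contains $p$ and $q$. Any three points $o,p,q$ have a
\emph{median}, which is a common point of $[o,p]$, $[o,q]$ and $[p,q]$.

\begin{proposition}
  \label{dendrite}
  If $K=I^2$ and $\dim G\leq1$, then the space $D$ in
  Proposition~\ref{factorization} is a dendrite.
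\end{proposition}
\begin{proof}
  As an image of the square, $D$ is a locally connected continuum. The
  square is unicoherent, which means that any two subcontinua covering
  it have a connected intersection. By item (2), $D$ is unicoherent as
  well. Hence every map from $D$ to the circle is
  null-homotopic~\cite[\S57]{Kuratowski}.

  Since $\dim D\leq1$, every map from a closed subset of $D$ to the
  circle extends to $D$~\cite[Theorem~VI.4]{HurewiczWallman}. So a
  simple closed curve in $D$ would be a retract of $D$, and its identity
  map would be null-homotopic, which is impossible.
\end{proof}

\subsection{Paths, oscillation}

For a path $\gamma\colon I\to K$ and $\eps>0$, let $\osc_\eps(\gamma)$
be the largest $k\geq0$ for which there are $r_0<r_1<\cdots<r_k$ in $I$
with
\[
  d(\gamma(r_{i-1}),\gamma(r_i))\geq\eps\quad\text{for }i=1,\ldots,k.
\]
This number is finite by uniform continuity. If $\gamma$ is a
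concatenation of $\gamma'$ and $\gamma''$, then
$\osc_\eps(\gamma)\leq\osc_\eps(\gamma')+\osc_\eps(\gamma'')+1$. The
following compactness criterion is well known,
compare~\cite{AizenmanBurchard}.

\begin{proposition}
  \label{compactness}
  Let $\gamma_1,\gamma_2,\ldots$ be paths in a compactum such that
  $\sup_n\osc_\eps(\gamma_n)$ is finite for every $\eps>0$. Then there
  are increasing homeomorphisms $h_n\colon I\to I$ such that the
  sequence $\gamma_n\circ h_n^{-1}$ has a uniformly convergent
  subsequence.
\end{proposition}
\begin{proof}
  For $j\geq1$, put $N_j=\sup_n\osc_{2^{-j}}(\gamma_n)$. Fix $n$ and
  $j$. Let $r_0=0$, and let $r_{i+1}$ be the first $r>r_i$ with
  $d(\gamma_n(r_i),\gamma_n(r))=2^{-j}$, as long as there is one. These
  points cut $I$ into at most $N_j+1$ non-degenerate closed intervals,
  and the image of each under $\gamma_n$ has diameter at most
  $2\cdot2^{-j}$. Take an increasing homeomorphism $h_{n,j}$ of $I$ that
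  sends them to intervals of equal length.

  The map $h_n=\sum_{j\geq1}2^{-j}h_{n,j}$ is an increasing
  homeomorphism of $I$. Suppose that
  $|h_n(r)-h_n(r')|<2^{-j}/(N_j+1)$. As all the summands are increasing,
  we get $|h_{n,j}(r)-h_{n,j}(r')|<1/(N_j+1)$. So $r,r'$ lie in the same
  interval or in adjacent ones, and
  $d(\gamma_n(r),\gamma_n(r'))\leq4\cdot2^{-j}$. Thus the paths
  $\gamma_n\circ h_n^{-1}$ are equicontinuous, and the
  Arzel\`a--Ascoli theorem applies.
\end{proof}

\section{Proof of the one-variable theorem}
\label{main-sec}

It is enough to compare the values of $f$ at three points.

\begin{theorem}
  \label{three-points}
  Let $X$ be a chainable continuum, $Y$ a continuum, $Z$ a compactum of
  dimension at most one, and $f\colon X\times Y\to Z$ a map. Then for
  all $x_0,x_1\in X$ and $y_0,y_1\in Y$,
  \[
    f(x_0,y_0)\sim f(x_1,y_0)\quad\text{or}\quad
    f(x_0,y_0)\sim f(x_0,y_1).
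  \]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
  After composing $f$ in the first variable with a map of a chainable
  continuum onto $X$, we may assume that $X$ is chainable. Suppose that
  both (1) and (2) fail. Then there are $y_0\in Y$ and $x_0\in X$ such
  that each of the sets $f(X\times\{y_0\})$ and $f(\{x_0\}\times Y)$
  meets at least two path components of $Z$. Hence we can choose $x_1$
  and $y_1$ so that neither $f(x_1,y_0)$ nor $f(x_0,y_1)$ lies in the
  path component of $f(x_0,y_0)$. This contradicts
  Theorem~\ref{three-points}.
\end{proof}

We derive Theorem~\ref{three-points} from a quantitative statement
about maps defined on a square. The next definition records the only
consequence of chainability that we use.

\begin{definition}
  Let $\eps,\eta>0$. A map $F\colon I^2\to G$ is
  \emph{$(\eps,\eta)$-controlled} if there is a map
  $\alpha\colon I\to I$ such that for all $s,s',t\in I$,
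  \[
    |\alpha(s)-\alpha(s')|\leq\eta
    \quad\text{implies}\quad
    d(F(s,t),F(s',t))<\eps.
  \]
\end{definition}

No bound is imposed on the oscillation of $\alpha$, or on the
oscillation of $F$ in the second variable. Therefore $F$ may oscillate
arbitrarily often along every side of the square. Nevertheless, there
is always a shortcut.

\begin{proposition}
  \label{path-exists}
  Let $G$ be a compactum of dimension at most one and let
  $F\colon I^2\to G$ be a map. Then there is a path $\gamma$ in $F(I^2)$
  such that
  \begin{enumerate}
  \item $\gamma$ starts at $F(0,0)$ and ends at $F(1,0)$ or at $F(0,1)$,
  \item $\osc_\eps(\gamma)\leq4/\eta+1$ for all $\eps,\eta>0$ such that
    $F$ is $(\eps,\eta)$-controlled.
  \end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{three-points}]
  We regard $X$, $Y$ and $Z$ as subsets of the Hilbert space $\ell_2$.
  Let $n\geq1$. Since $\dim Z\leq1$, there are a finite graph
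  $G_n\subset\ell_2$ and a map $\kappa_n\colon Z\to G_n$ that moves
  every point by less than $1/n$. Indeed, take a sufficiently fine
  finite open cover of $Z$ in which no three sets meet, place affinely
  independent vertices close to its members, and map $Z$ to the nerve by
  a partition of unity.

  A finite graph is an absolute neighborhood retract, so
  $\kappa_n\circ f$ extends to a map $f_n\colon U_n\to G_n$ on an open
  neighborhood $U_n$ of $X\times Y$ in $\ell_2\times\ell_2$. By
  compactness of $X\times Y$, there is $\delta_n\in(0,1/n)$ such that
  \begin{equation}
    \label{approx}
    (p,q)\in U_n\quad\text{and}\quad d(f_n(p,q),f(x,y))<2/n
  \end{equation}
  whenever $x\in X$, $y\in Y$, $d(p,x)<\delta_n$ and $d(q,y)<\delta_n$.

  The open $\delta_n$-neighborhood of a continuum in $\ell_2$ is
  connected, hence path connected. Choose a path $\xi_n$ from $x_0$ to
  $x_1$ in the $\delta_n$-neighborhood of $X$, and a path $\zeta_n$ from
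  $y_0$ to $y_1$ in the $\delta_n$-neighborhood of $Y$. Define
  \[
    F_n\colon I^2\to G_n,\qquad F_n(s,t)=f_n(\xi_n(s),\zeta_n(t)).
  \]

  \begin{claim}
    \label{uniform-control}
    For every $\eps>0$, there is $\eta>0$ such that $F_n$ is
    $(\eps,\eta)$-controlled for all sufficiently large $n$.
  \end{claim}
  To see this, take $\theta>0$ such that $d(f(x,y),f(x',y))<\eps/2$ for
  all $y\in Y$ and all $x,x'\in X$ with $d(x,x')<\theta$. Let
  $u\colon X\to I$ be a map with fibers of diameter less than $\theta$.
  By compactness, there is $\eta>0$ such that $|u(x)-u(x')|\leq3\eta$
  implies $d(x,x')<\theta$. Extend $u$ to a map
  $\bar u\colon\ell_2\to I$. For all large $n$, we have $4/n<\eps/2$,
  and $|\bar u(p)-u(x)|\leq\eta$ whenever $x\in X$ and
  $d(p,x)<\delta_n$.

  For such $n$, put $\alpha=\bar u\circ\xi_n$. Consider $s,s',t\in I$
  with $|\alpha(s)-\alpha(s')|\leq\eta$. Choose $x,x'\in X$ and $y\in Y$
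  at distance less than $\delta_n$ from $\xi_n(s)$, $\xi_n(s')$ and
  $\zeta_n(t)$, respectively. Then $|u(x)-u(x')|\leq3\eta$, and
  \eqref{approx} gives
  \[
    d(F_n(s,t),F_n(s',t))<2/n+d(f(x,y),f(x',y))+2/n<\eps.
  \]
  The claim is proved.

  Let $\gamma_n$ be the path that Proposition~\ref{path-exists} gives
  for $F_n$. Fix $\eps>0$ and take $\eta$ from
  Claim~\ref{uniform-control}. Then $\osc_\eps(\gamma_n)\leq4/\eta+1$
  for all but finitely many $n$, so $\sup_n\osc_\eps(\gamma_n)$ is
  finite. By~\eqref{approx}, the path $\gamma_n$ lies within distance
  $2/n$ of $Z$. Hence $Z\cup\bigcup_n\gamma_n(I)$ is compact, and
  Proposition~\ref{compactness} shows that a subsequence of the
  reparametrized paths converges uniformly to a path $\gamma$ in $Z$.

  The points $F_n(0,0)$, $F_n(1,0)$ and $F_n(0,1)$ converge to
  $f(x_0,y_0)$, $f(x_1,y_0)$ and $f(x_0,y_1)$, respectively. Thus
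  $\gamma$ starts at the first of these three points and ends at one of
  the other two.
\end{proof}

It remains to prove Proposition~\ref{path-exists}. We define the path
in Subsection~\ref{construction} and estimate its oscillation in
Subsection~\ref{proofs}.

\subsection{Construction of the path $\gamma$}
\label{construction}

Write $F=g\circ m$ with $m\colon I^2\to D$ as in
Proposition~\ref{factorization}. By Proposition~\ref{dendrite}, $D$ is a
dendrite. The images of the bottom, top, left and right sides of the
square are the subcontinua
\[
  B=m(I\times\{0\}),\quad T=m(I\times\{1\}),\quad
  L=m(\{0\}\times I),\quad R=m(\{1\}\times I).
\]
Consider the points
\[
  o=m(0,0)\in B\cap L,\qquad p=m(1,0)\in B\cap R,\qquad
  q=m(0,1)\in T\cap L,
\]
and let $w$ be their median. We have $w\in[o,p]\subset B$ and
$w\in[o,q]\subset L$. Consequently,
\[
  [o,w]\subset B\cap L.
\]
Both $R$ and $T$ contain $m(1,1)$, so $R\cup T$ is a continuum
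containing $p$ and $q$. Therefore $w\in[p,q]\subset R\cup T$, and there
are two cases.
\begin{itemize}
\item If $w\in R$, then $[w,p]\subset B\cap R$. We let $\gamma$ be the
  image under $g$ of the path that runs through $[o,w]$ and then through
  $[w,p]$.
\item Otherwise $w\in T$, and $[w,q]\subset T\cap L$. We let $\gamma$ be
  the image under $g$ of the path that runs through $[o,w]$ and then
  through $[w,q]$.
\end{itemize}
Each of the arcs is parametrized injectively, or by a constant path if
it is degenerate. Since $g(D)=F(I^2)$, the path $\gamma$ lies in
$F(I^2)$. It satisfies item (1) of Proposition~\ref{path-exists}.

\subsection{Proofs}
\label{proofs}

Assume that $F$ is $(\eps,\eta)$-controlled, as witnessed by
$\alpha\colon I\to I$. Let $\lambda\colon I\to B\cap L$ be an injective
path. Our aim is to bound $\osc_\eps(g\circ\lambda)$.

For $r\in I$, the set $W_r=m^{-1}(\lambda(r))$ is a continuum on which
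$F$ has the constant value $g(\lambda(r))$. It meets both the left side
and the bottom side of the square. Hence its projections to the first
and to the second coordinate are intervals of the form $[0,a(r)]$ and
$[0,b(r)]$. Put
\[
  J_r=\alpha\bigl([0,a(r)]\bigr),
\]
and let $\ell(r)\in I$ be the length of the interval $J_r$. Any two of
the intervals $J_r$ are nested. The functions $a$, $b$ and $\ell$ need
not be continuous.

\begin{lemma}
  \label{unimodal}
  If $r<r'<r''$, then $\ell(r')\geq\min(\ell(r),\ell(r''))$.
\end{lemma}
\begin{proof}
  Let $s=\min(a(r),a(r''))$. The segment $\{s\}\times I$ meets both
  $W_r$ and $W_{r''}$. Its image under $m$ is thus a subcontinuum of $D$
  containing $\lambda(r)$ and $\lambda(r'')$. This subcontinuum contains
  the arc between these two points, and in particular the point
  $\lambda(r')$. So the segment meets $W_{r'}$, and $a(r')\geq s$. It
  follows that $J_{r'}$ contains $J_r$ or $J_{r''}$.
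\end{proof}

\begin{lemma}
  \label{close-values}
  If $|\ell(r)-\ell(r')|\leq\eta$, then
  $d(g(\lambda(r)),g(\lambda(r')))<\eps$.
\end{lemma}
\begin{proof}
  By symmetry, we may assume that $b(r)\leq b(r')$. Let
  $\rho\colon I\to J_r$ send every point to the nearest point of $J_r$.
  The intervals $J_r$ and $J_{r'}$ are nested and their lengths differ
  by at most $\eta$. Therefore $\rho$ moves every point of $J_{r'}$ by
  at most $\eta$.

  Consider the continua
  \[
    V=\{(\alpha(s),t):(s,t)\in W_r\},\qquad
    V'=\{(\rho(\alpha(s)),t):(s,t)\in W_{r'}\}.
  \]
  Both lie in the rectangle $J_r\times[0,b(r')]$. The first one projects
  onto $J_r$, and the second one projects onto $[0,b(r')]$. By
  Proposition~\ref{crossing}, they meet. So there are points
  $(s,t)\in W_r$ and $(s',t)\in W_{r'}$, with the same second
  coordinate, such that $\alpha(s)=\rho(\alpha(s'))$. As
  $\alpha(s')\in J_{r'}$, we obtain $|\alpha(s)-\alpha(s')|\leq\eta$,
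  and hence
  \[
    d(g(\lambda(r)),g(\lambda(r')))=d(F(s,t),F(s',t))<\eps.\qedhere
  \]
\end{proof}

\begin{corollary}
  \label{corner-bound}
  If $\lambda$ is an injective path in one of the sets $B\cap L$,
  $B\cap R$ and $T\cap L$, then $\osc_\eps(g\circ\lambda)\leq2/\eta$.
\end{corollary}
\begin{proof}
  The maps $F(1-s,t)$ and $F(s,1-t)$ are $(\eps,\eta)$-controlled too,
  as witnessed by $\alpha(1-s)$ and $\alpha(s)$. After reflecting the
  square, we may thus assume that $\lambda$ lies in $B\cap L$.

  Let $r_0<\cdots<r_k$ be such that consecutive values of
  $g\circ\lambda$ at these points have distance at least $\eps$. By
  Lemma~\ref{close-values}, consecutive terms of the sequence
  $\ell(r_0),\ldots,\ell(r_k)$ differ by more than $\eta$. By
  Lemma~\ref{unimodal}, a descent in this sequence is never directly
  followed by an ascent. So the sequence first increases and then
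  decreases, where either part may be trivial. All its terms lie in $I$,
  and therefore
  \[
    k\eta\leq\sum_{i=1}^k|\ell(r_i)-\ell(r_{i-1})|\leq2.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{path-exists}]
  The path $\gamma$ from Subsection~\ref{construction} was defined
  without any reference to $\eps$ and $\eta$. It is a concatenation of
  two paths, each of which is constant or has the form $g\circ\lambda$
  with $\lambda$ as in Corollary~\ref{corner-bound}. So whenever $F$ is
  $(\eps,\eta)$-controlled, we have
  $\osc_\eps(\gamma)\leq2/\eta+2/\eta+1$.
\end{proof}

\section{Taylor operations}
\label{taylor-sec}

Since the continuum $Y$ in Theorem~\ref{main-thm} is arbitrary, the
theorem extends at once to any finite number of variables.

\begin{theorem}
  \label{many-variables}
  Let $X_1,\ldots,X_n$ be weakly chainable continua, $Z$ a compactum of
  dimension at most one, and $f\colon X_1\times\cdots\times X_n\to Z$ a
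  map. Then there is an index $i$ such that the path component of
  $f(x_1,\ldots,x_n)$ depends only on $x_i$.

  In particular, every map $P^n\to P$ has the form
  $(x_1,\ldots,x_n)\mapsto h(x_i)$.
\end{theorem}
\begin{proof}
  For each $i$, apply Theorem~\ref{main-thm} with $X=X_i$ and with $Y$
  the product of the other factors. If alternative (2) holds for some
  $i$, then this $i$ is as required. Otherwise (1) holds for every $i$.
  By changing the coordinates one at a time, we see that all values of
  $f$ lie in one path component, and any $i$ works.
\end{proof}

An operation $t\colon Z^n\to Z$ is \emph{idempotent} if it satisfies
the identity $t(x,\ldots,x)=x$. It is a \emph{Taylor operation} if it is
idempotent and, for every $i\in\{1,\ldots,n\}$, it satisfies an identity
\[
  t(v_1,\ldots,v_n)=t(v'_1,\ldots,v'_n),
\]
where each $v_j$ and $v'_j$ is one of the variables $x,y$, with $v_i=x$
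and $v'_i=y$. Examples are symmetric idempotent operations of any arity
at least two, majority operations and Maltsev operations. By a theorem
of Taylor~\cite{Taylor}, if some idempotent operations satisfy a system
of identities that cannot be satisfied by projections on a two-element
set, then a Taylor operation can be composed from them.

\begin{theorem}
  \label{taylor-thm}
  Let $Z$ be a compactum of dimension at most one. Suppose that
  \begin{enumerate}
  \item $Z$ has a continuous Taylor operation, or
  \item the identity of $Z$ is pseudo-homotopic to a constant.
  \end{enumerate}
  Then every weakly chainable continuum $K\subset Z$ lies in a single
  path component of $Z$.
\end{theorem}
\begin{proof}
  Let $t$ be a continuous Taylor operation of arity $n$, and let $i$ be
  the index that Theorem~\ref{many-variables} gives for the restriction
  of $t$ to $K^n$. For all $x_1,\ldots,x_n\in K$, we have
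  \[
    t(x_1,\ldots,x_n)\sim t(x_i,\ldots,x_i)=x_i.
  \]
  Applying this to both sides of the $i$-th identity, we get $x\sim y$
  for all $x,y\in K$.

  Now let $H\colon Z\times Y\to Z$ satisfy $H(x,y_0)=x$ and
  $H(x,y_1)=z_0$ for all $x$. Apply Theorem~\ref{main-thm} to the
  restriction of $H$ to $K\times Y$. Its first alternative gives
  $x\sim x'$ for all $x,x'\in K$, and the second one gives $x\sim z_0$
  for all $x\in K$.
\end{proof}

\begin{corollary}
  \label{only-arc}
  A non-degenerate chainable continuum has a continuous Taylor operation
  if and only if it is an arc.
\end{corollary}
\begin{proof}
  The minimum is a Taylor operation on $I$. Conversely, a non-degenerate
  chainable continuum $Z$ with a continuous Taylor operation is path
  connected by Theorem~\ref{taylor-thm}. Take two points of $Z$ that do
  not lie in a common proper subcontinuum. An arc joining them is the
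  whole of $Z$.
\end{proof}

For commutative binary operations, this is the theorem of Illanes and
Villanueva~\cite{IllanesVillanueva}. In the same way, item (2) of
Theorem~\ref{taylor-thm} contains the theorem of
Sobolewski~\cite{Sobolewski}.

\section{Strong one-variable theorem}
\label{strong-sec}

If the target has no arcs, Theorem~\ref{main-thm} says that $f$ itself
does not depend on one of its variables. For this conclusion, both
assumptions can be relaxed. Let us call a space \emph{arc-poor} if it is
\begin{itemize}
\item a compactum of dimension at most one that contains no arc, or
\item a hereditarily indecomposable continuum of any dimension.
\end{itemize}

\begin{theorem}
  \label{strong-thm}
  Let $f\colon X\times Y\to Z$ be a map, where $X,Y$ are continua and
  $Z$ is arc-poor. Assume that the pairs of points that lie in a common
  weakly chainable subcontinuum of $X$ are dense in $X\times X$. Then
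  $f$ factors through one of the two projections.
\end{theorem}
\begin{proof}
  Suppose not. Then there are $y_0\in Y$ and $x_0\in X$ such that the
  maps $f(\cdot,y_0)$ and $f(x_0,\cdot)$ are both non-constant. Choose
  $x_1,y_1$ with
  \[
    f(x_1,y_0)\neq f(x_0,y_0)\neq f(x_0,y_1).
  \]
  These inequalities survive a small change of $x_0$ and $x_1$, so we
  may assume that $x_0,x_1$ lie in a weakly chainable continuum
  $K\subset X$. If $\dim Z\leq1$, this contradicts
  Theorem~\ref{main-thm} for the restriction of $f$ to $K\times Y$.

  Otherwise $Z$ is a hereditarily indecomposable continuum. Apply
  Proposition~\ref{factorization} to the real function
  $z\mapsto d(z,f(x_0,y_0))$ on $Z$. We get a map $m$ of $Z$ onto a
  continuum $D$ of dimension at most one, and $m$ separates $f(x_0,y_0)$
  from every other point of $Z$. If two subcontinua of $D$ meet, then
  their preimages are continua that meet. The preimages are nested, and
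  so are the two subcontinua. Hence $D$ is hereditarily indecomposable
  and has no arcs. Now the restriction of $m\circ f$ to $K\times Y$
  contradicts Theorem~\ref{main-thm}.
\end{proof}

In a non-degenerate continuum, the proper subcontinua through a given
point have a dense union~\cite[Chapter~V]{Nadler}. So
Theorem~\ref{strong-thm} applies whenever all proper subcontinua of $X$
are chainable, and in particular to every circle-like continuum $X$. For
instance, Question~\ref{illanes-question} has a positive answer also
with the pseudo-circle in place of $P$. For idempotent operations, even
less is needed.

\begin{corollary}
  \label{projections}
  Let $Z$ be an arc-poor continuum whose non-degenerate weakly chainable
  subcontinua have a dense union. Then every continuous idempotent
  operation on $Z$ is a projection.
\end{corollary}
\begin{proof}
  Let $t\colon Z^n\to Z$ be idempotent, and let $K\subset Z$ be a
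  non-degenerate weakly chainable continuum. As $t$ is not constant on
  $K^n$, its restriction to $K^n$ depends on some coordinate $i$. Apply
  Theorem~\ref{strong-thm} with the $i$-th variable ranging over $K$ and
  the other variables ranging over $Z^{n-1}$. The resulting map depends
  on the $i$-th variable, so it does not depend on the others. By
  idempotency,
  \[
    t(x_1,\ldots,x_n)=x_i\quad\text{whenever }x_i\in K.
  \]
  If another such continuum $K'$ gave an index $j\neq i$, we could take
  distinct points $x_i\in K$ and $x_j\in K'$ and obtain
  $x_i=t(x_1,\ldots,x_n)=x_j$. Thus $i$ does not depend on $K$, and $t$
  is the $i$-th projection by density.
\end{proof}

\section{Conclusion}
\label{conclusion}

The proof needs chainability for a single purpose. It lets us replace
the first coordinate by a point of an interval, so that the crossing
property is available in Lemma~\ref{close-values}. For a general
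continuum $X$, the interval would have to be replaced by a more
complicated polyhedron, and the solenoid shows that the conclusion of
Theorem~\ref{main-thm} can then fail. That example contains many arcs,
though, and we do not know whether Theorem~\ref{strong-thm} needs any
assumption on $X$.

\begin{question}
  Let $X$ and $Y$ be arbitrary continua. Does every map
  $X\times Y\to P$ factor through one of the projections?
\end{question}

It would also be interesting to know whether Theorem~\ref{main-thm}
holds for all tree-like continua $X$. By the arguments of
Section~\ref{taylor-sec}, a positive answer would imply that every
tree-like continuum with a mean is path connected.

\end{document}
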